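\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\ph{\varphi}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
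\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\ad{\mathrm{ad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\setlist[enumerate,1]{label={\upshape (\alph*)}}

\title{The complexity of finding axes and automorphisms\\ of axial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axial algebras are generated by idempotents called axes, and their automorphisms are determined by the action on the axes. The existing methods for finding all axes rely on quadratic systems of exponential B\'ezout number and, in larger dimensions, on arguments tailored to each algebra. We prove that all primitive axes of Monster type $(\frac14,\frac1{32})$ in a finite-dimensional commutative algebra over a number field can be found in deterministic polynomial time. We then show that automorphism groups and isomorphisms of algebras generated by such axes can be computed in randomised quasi-polynomial time, and that the isomorphism problem is at least as hard as graph isomorphism, even for simple algebras. The algorithms extend to every Monster type $(\al,\bt)$ outside an explicit exceptional set. On this set, the number of axes can be exponential.
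\end{abstract}

\section{Introduction}

The Griess algebra, on which the Monster simple group acts, is generated by idempotents whose adjoint maps have only the eigenvalues $1$, $0$, $\frac14$ and $\frac1{32}$, and whose eigenvectors multiply in a prescribed way. Following the work of Miyamoto \cite{Mi} and Sakuma \cite{Sa} on vertex operator algebras and of Ivanov \cite{I} on Majorana algebras, Hall, Rehren and Shpectorov \cite{HRS1,HRS2} made such idempotents, called \emph{axes}, the basis of a general theory. The algebras generated by primitive axes with the fusion law in Figure \ref{law} are said to be of \emph{Monster type} $(\al,\bt)$. We refer to \cite{survey} for an overview.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\star$&$1$&$0$&$\al$&$\bt$\\ \hline\hline
$1$&$1$&&$\al$&$\bt$\\ \hline
$0$&&$0$&$\al$&$\bt$\\ \hline
$\al$&$\al$&$\al$&$1,0$&$\bt$\\ \hline
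$\bt$&$\bt$&$\bt$&$\bt$&$1,0,\al$\\ \hline
\end{tabular}
\caption{The fusion law $\cM(\al,\bt)$.}\label{law}
\end{figure}

Many algebras of type $(\frac14,\frac1{32})$ have been built by computer, each starting from a group acting on a set of axes (see \cite{expansion}). The construction does not reveal whether the result has further axes or further automorphisms, nor whether it has already been obtained from another group. This led Gorshkov, M\textsuperscript{c}Inroy, Mudziiri Shumba and Shpectorov to the following problem \cite[Problems 1.1, 1.2 and 1.4]{GMMS}; see also \cite[Problem 7.3]{survey}.

\begin{problem}\label{problem}
Given an axial algebra, find all of its axes and its automorphism group. Given two axial algebras, decide efficiently whether they are isomorphic.
\end{problem}

They showed that a finite-dimensional axial algebra has a finite automorphism group when $\frac12$ is not in the fusion law, and they found this group in examples of dimension up to $151$. Their automatic methods solve the equation $x^2=x$, in the algebra or in the $0$-eigenspace of a known axis, and reach dimension about $35$. The B\'ezout number of this system is exponential in the number of variables. Each larger example needs a decomposition chosen by hand, followed by an argument from finite group theory. To our knowledge, no subexponential algorithm was known for any part of Problem \ref{problem}. For unrestricted algebras, isomorphism testing is as hard as tensor isomorphism \cite{GQ}.

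In this paper, we show that axes can always be found in polynomial time. Throughout, $K$ is a fixed number field, and an algebra is given by its table of structure constants.

\begin{theorem}\label{main axes}
A commutative algebra of dimension $n$ over $K$ has at most $\binom{n+7}{7}$ primitive axes of Monster type $(\frac14,\frac1{32})$, even after extending scalars to $\bar K$. There is a deterministic polynomial-time algorithm which lists them all.
\end{theorem}

No axis has to be known in advance, and the algebra need not have an identity or a Frobenius form. Axes which are not defined over $K$ are listed by Galois orbits.

Knowing the axes does not yet give the automorphism group. An axial algebra need not be spanned by products of a bounded number of axes, so we must decide which permutations of the axes respect a possibly exponential number of relations. Recall that \emph{quasi-polynomial} means $\exp((\log s)^{O(1)})$ for an input of size $s$.

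\begin{theorem}\label{main iso}
There is a Monte Carlo quasi-polynomial-time algorithm which, given algebras $A$ and $A'$ of Monster type $(\frac14,\frac1{32})$ over $K$, decides whether $A\cong A'$ and finds generators of $\Aut(A)$ as a permutation group on the axes. If $A$ is generated by a bounded number of axes, then polynomial time suffices.
\end{theorem}

Randomness is used only to avoid very large numbers: both algorithms are deterministic if arithmetic in $\Q$ has unit cost. The next result shows that the quasi-polynomial bound cannot be made polynomial without doing the same for graph isomorphism. An algebra is \emph{$m$-closed} if it is spanned by products of at most $m$ axes.

\begin{theorem}\label{main GI}
Graph isomorphism reduces in polynomial time to isomorphism of simple unital algebras of Monster type $(\frac14,\frac1{32})$ over $\Q$ with a positive definite Frobenius form. For each fixed $m\geq4$, isomorphism of $m$-closed algebras of this type over $\Q$ is polynomial-time equivalent to graph isomorphism.
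\end{theorem}

Finally, we determine exactly which Monster types behave in this way. Let $\al,\bt\in K\setminus\{0,1\}$ be distinct. We call $(\al,\bt)$ \emph{exceptional} if
\[
\{\al,\bt\}\cap\{\tfrac12,2\}\neq\emptyset,\quad\text{or}\quad 3\al^2+3\al\bt-9\al-2\bt+4=0,\quad\text{or}\quad(\al,\bt)=(\tfrac73,\tfrac43).
\]

\begin{theorem}\label{main types}
If $(\al,\bt)$ is not exceptional, then Theorems $\ref{main axes}$ and $\ref{main iso}$ hold for Monster type $(\al,\bt)$, with a suitable polynomial in $n$ in place of $\binom{n+7}7$. If $(\al,\bt)$ is exceptional then, for every $k\geq1$, there is an algebra of Monster type $(\al,\bt)$ over $K$ with dimension at most $5k+1$ and at least $2^k$ primitive axes.
\end{theorem}

In particular, the absence of $\frac12$ from the fusion law makes the set of axes finite, but does not make it small.

The idea behind Theorem \ref{main axes} is as follows. Sakuma's theorem provides a polynomial $e(a,b)$ which equals $1$ when the axes $a$ and $b$ coincide and $0$ otherwise. The theorem holds in every algebra over every field of characteristic zero, so it follows from the axioms by a single finite computation, whose degree does not depend on the dimension. We show that this forces the equations for \emph{one} unknown axis to be solvable by linear algebra in bounded degree. The last step is a truncated form of the argument by which Villamayor and Zelinsky \cite{VZ} proved that separable algebras are finite-dimensional. The principle that low-degree proofs of uniqueness yield algorithms is familiar from the sum-of-squares method \cite{RSS}.

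For Theorem \ref{main iso}, we show how to find subspace stabilisers in any rational representation of a permutation group, by a reduction to Babai's string isomorphism algorithm \cite{Ba}. This part uses the classification of finite simple groups.

Our results concern asymptotic complexity. The exponent in Theorem \ref{main axes} is an absolute constant, which the algorithm does not need to know, but we have not determined it. We do not claim that the algorithm is faster than the methods of \cite{GMMS} on the examples considered there.

The paper is organised as follows. Section \ref{background} contains the definitions and the results on $2$-generated algebras that we use. In Section \ref{separation}, we construct the polynomial $e$ and treat the exceptional types. The degree bound is proved in Section \ref{degree} and turned into an algorithm in Section \ref{finding}. Section \ref{orbits} is about representations of permutation groups, and Section \ref{isomorphisms} applies it to algebras. In Section \ref{graphs}, we build algebras from graphs and prove Theorem \ref{main GI}.

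\section{Axial algebras}\label{background}

All fields have characteristic zero. All algebras are commutative, but not necessarily associative. We write $\lla Y\rra$ for the subalgebra generated by $Y$, and $A_\lm(a)$ for the $\lm$-eigenspace of $\ad_a\colon u\mapsto au$.

A \emph{fusion law} over a field $\F$ is a finite set $\cF\subseteq\F$ containing $1$, together with a symmetric map $\star\colon\cF\times\cF\to2^\cF$. Let $A$ be an algebra over an extension of $\F$. A non-zero idempotent $a\in A$ is a \emph{primitive axis} if
\[
A=\bigoplus_{\lm\in\cF}A_\lm(a),\qquad A_1(a)=\la a\ra,\qquad A_\lm(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lm\star\mu}A_\nu(a)\quad(\lm,\mu\in\cF).
\]
From now on, \emph{axis} means primitive axis. The algebra is \emph{axial} if it is generated by axes. The \emph{projection} of $a$ is the linear functional $\ph_a$ such that $\ph_a(u)a$ is the component of $u$ in $A_1(a)$. Its values do not change when we pass to a subalgebra containing $a$, or to a quotient in which $a\neq0$.

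A \emph{Frobenius form} is a symmetric bilinear form with $(uv,w)=(u,vw)$ for all $u,v,w$. Its radical is an ideal. Distinct eigenspaces of an axis $a$ are orthogonal, and so $(a,u)=\ph_a(u)(a,a)$.

Let $\pi(t)=\prod_{\lm\in\cF}(t-\lm)$, and let $\pi_\lm(t)$ be the polynomial of degree $|\cF|-1$ which is $1$ at $\lm$ and $0$ on the rest of $\cF$. Given an element $c$ and a linear functional $\ph$, we call the elements
\begin{equation}\label{relators}
\begin{gathered}
c^2-c,\qquad \pi(\ad_c)u,\qquad \pi_1(\ad_c)u-\ph(u)c,\\
\pi_\nu(\ad_c)\big(\pi_\lm(\ad_c)u\cdot\pi_\mu(\ad_c)v\big)\quad(\lm,\mu,\nu\in\cF,\ \nu\notin\lm\star\mu)
\end{gathered}
\end{equation}
the \emph{relators} of $(c,\ph)$ at $u,v$. They also make sense over any commutative associative $\F$-algebra of scalars.

\begin{lemma}\label{equations}
Over a field, $c$ is an axis with projection $\ph$ if and only if $\ph(c)=1$ and the relators of $(c,\ph)$ vanish for all $u,v$ in a spanning set. If $a$ is an axis in a finite-dimensional algebra, then $\ph_a(u)=\tr(\ad_u\pi_1(\ad_a))$.
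\end{lemma}

\begin{proof}
The relators other than $c^2-c$ are linear in each of the arguments $u,v$ that they involve. The equation $\pi(\ad_c)=0$ says that $\ad_c$ is semisimple with spectrum in $\cF$, and then $\pi_\lm(\ad_c)$ is the projection onto $A_\lm(c)$. This gives the first claim. The map $\ad_u\pi_1(\ad_a)$ sends $v$ to $\ph_a(v)ua$, so its trace is $\ph_a(ua)=\ph_a(u)$.
\end{proof}

Now take $\cF=\cM(\al,\bt)$. For an axis $a$, the \emph{Miyamoto involution} $\tau_a=1-2\pi_\bt(\ad_a)$ is an automorphism. Two axes $a$ and $b$ determine a sequence of axes $a_j$, $j\in\Z$, by $a_0=a$, $a_1=b$ and $a_{j+1}=a_{j-1}^{\tau_{a_j}}$. The involution $\tau_{a_i}$ sends $a_j$ to $a_{2i-j}$. Each $a_j$ is the image of $a$ or $b$ under a product of $\tau_a$ and $\tau_b$. Hence it is a fixed linear combination, with coefficients in $\Q(\al,\bt)$, of non-associative words in $a$ and $b$.

We need Sakuma's theorem in the form proved by Franchi, Mainardis and Shpectorov, in which no Frobenius form is assumed. The values below are the inner products of the generators of the Norton--Sakuma algebras \cite[Table 3]{IPSS}.

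\begin{theorem}[\cite{FMS}]\label{Sakuma}
Over any field of characteristic zero, two distinct axes $a,b$ of Monster type $(\frac14,\frac1{32})$ generate a Norton--Sakuma algebra. In particular,
\[
\ph_a(b)\in\{0,\tfrac18,\tfrac{13}{256},\tfrac1{64},\tfrac1{32},\tfrac3{128},\tfrac5{256}\}.
\]
\end{theorem}

The rest of this section is needed only for Theorem \ref{main types}. An axis has \emph{Jordan type} $\eta$ if it satisfies the law obtained by restricting $\cM(\eta,\bt)$ to $\{1,0,\eta\}$. We call $\lla a,b\rra$ \emph{symmetric} if it has an automorphism interchanging $a$ and $b$.

\begin{theorem}\label{symmetric}
Let $a$ and $b$ be distinct axes.
\begin{enumerate}
\item \textup{\cite{HRS2}} If they have Jordan type $\eta\neq\frac12$ in $\lla a,b\rra$, then this algebra is $2\B$, $3\C(\eta)$ or, for $\eta=-1$, a quotient of $3\C(-1)$. Moreover, $\ph_a(b)\in\{0,\frac\eta2\}$.
\item \textup{\cite{Y,FM,FMM}} If they have Monster type $(\al,\bt)$ with $\al,\bt\neq\frac12$ and $\lla a,b\rra$ is symmetric, then it has Jordan type $\al$ or $\bt$, or it is a quotient, generators going to generators, of a member of one of the families $3\A$, $4\A$, $4\B$, $4\mathrm J$, $4\mathrm Y$, $5\A$, $6\A$, $6\mathrm J$.
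\end{enumerate}
\end{theorem}

The notation is that of \cite{MM}, where these families are described. In a family labelled by the number $k$, we have $a_i=a_j$ if and only if $i\equiv j\pmod k$. We need more detail on just two of them \cite{R}. The algebra $3\A(\al,\bt)$ has dimension $4$ and exists whenever $\al\neq\frac12$. The algebra $5\A(\al,\bt)$ has dimension $6$ and exists when $8\bt=5\al-1$. Each is spanned by the $a_i$ and $a_0a_1$. Each has a Frobenius form in which $(a_i,a_i)=1$ and any two distinct $a_i$ have inner product, respectively,
\[
\lm_3=\frac{3\al^2+3\al\bt-\al-2\bt}{4(2\al-1)}\qquad\text{and}\qquad\lm_5=\frac{3\bt}4.
\]

\section{Separation}\label{separation}

We begin by isolating the property of the fusion law on which everything depends. It is a relative of the two conditions on $2$-generated algebras from which finiteness is deduced, by Ramsey's theorem, in \cite[Section 3]{GMMS}.

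Let $\cW$ be the set of commutative non-associative words in two letters $\ba$ and $\bb$. Take indeterminates $s_w$ and $t_w$ for $w\in\cW$. For a polynomial $e\in\F[s_w,t_w:w\in\cW]$ and axes $a,b$, let $e(a,b)$ be the value of $e$ at
\[
s_w=\ph_a(w(a,b)),\qquad t_w=\ph_b(w(a,b)).
\]

\begin{definition}
The polynomial $e$ is \emph{separating} if
\begin{enumerate}
\item it takes the value $1$ when all indeterminates are set to $1$; and
\item $e(a,b)=0$ for any two distinct axes of any algebra over any extension of $\F$.
\end{enumerate}
The fusion law is \emph{separated} if it has a separating polynomial.
\end{definition}

Condition (a) gives $e(a,a)=1$ for every axis $a$. The first consequence is the usual polynomial bound for sets with few distances, as in \cite{DGS}.

\begin{proposition}\label{count}
If $\cF$ is separated, then there is a constant $c$ such that every $n$-dimensional algebra has at most $\binom{n+c}c$ axes. The law $\cM(\frac14,\frac1{32})$ is separated, and for it we may take $c=7$.
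\end{proposition}

\begin{proof}
By Lemma \ref{equations}, for each axis $a$ the function $b\mapsto e(a,b)$ is given by a polynomial in the coordinates of $b$, whose degree is bounded by a constant $c$. This polynomial is $1$ at $a$ and $0$ at all other axes. So these polynomials are linearly independent, which gives the bound.

For $\cM(\frac14,\frac1{32})$, take $e=\prod_\lm(s_\bb-\lm)/(1-\lm)$, where $\lm$ runs over the seven values in Theorem \ref{Sakuma}. Since $\ph_a(b)$ is linear in $b$, the degree is $7$.
\end{proof}

\begin{proposition}\label{separated}
If $(\al,\bt)$ is not exceptional, then $\cM(\al,\bt)$ is separated.
\end{proposition}

\begin{proof}
Let $\Lambda$ consist of $0$, $\frac\al2$, $\frac\bt2$ and $\lm_3$, together with $\lm_5$ if $8\bt=5\al-1$. Since $(\al,\bt)$ is not exceptional, $1\notin\Lambda$. Choose a polynomial $g$ which vanishes on $\Lambda$ and has $g(1)=1$.

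Suppose first that two distinct axes $c$ and $d$ are fixed by each other's Miyamoto involutions. Then $\tau_c$ and $\tau_d$ are trivial on $\lla c,d\rra$, so this subalgebra has Jordan type $\al$. Hence $\ph_c(d)\in\Lambda$ by Theorem \ref{symmetric}(a).

Next suppose that $a\neq b$ and that $\lla a,b\rra$ is symmetric. We claim that $\ph_a(a_j)\in\Lambda$ for some $j\in\{1,2,3\}$. It suffices to check this in the algebras listed in Theorem \ref{symmetric}(b). For Jordan type, $3\A$ and $5\A$, we can take $j=1$. In the other families, $k\in\{4,6\}$, and the previous paragraph applies to $a_0$ and $a_{k/2}$.

Finally, let $a\neq b$ be arbitrary. If $a_2\neq a_0$, then $\tau_b$ shows that $\lla a_0,a_2\rra$ is symmetric, and so $\ph_a(a_j)\in\Lambda$ for some $j\in\{2,4,6\}$. Similarly, if $a_{-1}\neq a_1$, then $\ph_b(a_j)\in\Lambda$ for some $j\in\{-1,-3,-5\}$. If neither holds, then $a$ and $b$ are fixed by each other's involutions, and $\ph_a(a_1)\in\Lambda$. Thus
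\[
\prod_{j\in\{1,2,4,6\}}g(\ph_a(a_j))\prod_{j\in\{-1,-3,-5\}}g(\ph_b(a_j))=0.
\]
Writing each $a_j$ as a linear combination of words turns the left side into a polynomial $e$ in the $s_w$ and $t_w$. Condition (a) follows by evaluating it in the $1$-dimensional algebra, with $a=b$.
\end{proof}

The exceptional types fail for a common reason.

\begin{lemma}\label{baric}
If $(\al,\bt)$ is exceptional, then there is an algebra $B=\lla a,b\rra$ of Monster type $(\al,\bt)$ over $K$, with $a\neq b$ and $\dim B\leq6$, which has a homomorphism $\omega\colon B\to K$ with $\omega(a)=\omega(b)=1$.
\end{lemma}

\begin{proof}
An axis of Jordan type $\al$ or $\bt$ has Monster type $(\al,\bt)$. If $\frac12\in\{\al,\bt\}$, take the algebra with basis of idempotents $a,b$ and $ab=\frac12(a+b)$. If $2\in\{\al,\bt\}$, take $3\C(2)$, which has a basis of idempotents $a,b,c$ with $ab=a+b-c$ and symmetrically. In both cases, $\omega$ is the sum of the coordinates.

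In the remaining cases, take $B=3\A(\al,\bt)$ with $\lm_3=1$, or $B=5\A(\frac73,\frac43)$ with $\lm_5=1$. Then $(a_i,a_j)=1$ for all $i,j$, and also $(a_0,a_0a_1)=(a_1,a_0a_1)=1$. Hence $a-b$ is orthogonal to a spanning set and lies in the radical of the form. The radical does not contain $a$, so the quotient by it is $1$-dimensional. We let $\omega$ be the quotient map.
\end{proof}

\begin{proposition}\label{many}
If $(\al,\bt)$ is exceptional then, for every $k\geq 1$, some algebra of Monster type $(\al,\bt)$ over $K$ of dimension at most $5k+1$ has at least $2^k$ axes.
\end{proposition}

\begin{proof}
Take $B$ as in Lemma \ref{baric}, and let $C$ be the subalgebra of $B^k$ consisting of the tuples on whose entries $\omega$ is constant. Then $\dim C\leq5k+1$. Each of the $2^k$ tuples $c=(c_1,\ldots,c_k)\in\{a,b\}^k$ is an idempotent of $C$. It is semisimple and obeys the fusion law on $B^k$, hence also on $C$. Its $1$-eigenvectors in $B^k$ are the tuples $(t_1c_1,\ldots,t_kc_k)$ with $t_i\in K$, and such a tuple lies in $C$ only if all $t_i$ are equal. So $c$ is primitive in $C$. The subalgebra generated by these tuples is as required.
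\end{proof}

\section{A degree bound}\label{degree}

In this section, $\cF$ is a separated fusion law over $\F$, with a fixed separating polynomial $e$. A \emph{constant} is a number which depends only on $\cF$ and $e$.

Let $A$ be an algebra with basis $u_1,\ldots,u_n$ over an extension $\F'$ of $\F$. Let $S=\F'[x_1,\ldots,x_n]$, and let $S_k$ be the space of polynomials of degree at most $k$. Consider the generic element $x=\sum x_iu_i$ of $S\otimes A$ and the $S$-linear functional
\[
\ph_x(u)=\tr(\ad_u\pi_1(\ad_x)).
\]
The \emph{axis equations} of $A$ are $\ph_x(x)-1$ and the coordinates of the relators of $(x,\ph_x)$ at the basis vectors. There are $O(n^3)$ of them, and their degrees are bounded by a constant. By Lemma \ref{equations}, their common zeros over any extension of $\F'$ are precisely the axes. Set
\[
I_D=\la\, pf : p\in S_D,\ f\text{ an axis equation}\,\ra,
\]
where the brackets denote the linear span. Our goal is the following.

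\begin{theorem}\label{bound}
There are constants $r$ and $D$ such that $S_{r+1}\subseteq S_r+I_D$ for every finite-dimensional algebra $A$.
\end{theorem}

We first turn the separation property into a formal identity. The construction is a variant of the universal algebras of \cite{HRS1,FMS}, with one extra functional that serves to detect the difference of the two generators.

Let $R=\F[s_w,t_w,z_w:w\in\cW]$, and let $U$ be the free $R$-module on $\cW$, made into an algebra by the product of words. Let $s,t,z\colon U\to R$ be the $R$-linear maps sending $w$ to $s_w$, $t_w$ and $z_w$. Let $\cN$ be the ideal of the $R$-algebra $U$ generated by the relators of $(\ba,s)$ and of $(\bb,t)$ at all $u,v\in\cW$. Finally, let $\mathfrak a$ be the ideal of $R$ generated by
\[
s_\ba-1,\qquad t_\bb-1,\qquad s(\cN),\qquad t(\cN),\qquad z(\cN).
\]

\begin{lemma}\label{universal}
There is an $m\geq1$ such that $e^m(z_\ba-z_\bb)^m\in\mathfrak a$.
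\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime ideal containing $\mathfrak a$, and let $L$ be the field of fractions of $R/\mathfrak p$. The maps $s$, $t$ and $z$ induce $L$-linear functionals on the $L$-algebra $B=L\otimes_R(U/\cN)$. By Lemma \ref{equations}, the images $a$ and $b$ of $\ba$ and $\bb$ are axes of $B$, with projections $s$ and $t$. If $a=b$, then $z_\ba-z_\bb$ vanishes in $L$. If $a\neq b$, then $e$ vanishes in $L$. So $e(z_\ba-z_\bb)$ lies in every prime containing $\mathfrak a$, and hence in the radical of $\mathfrak a$.
\end{proof}

Fix such an $m$. We now specialise the identity to $A$. Let $y$ be a second generic element, identify $\F'[x_1,\ldots,x_n,y_1,\ldots,y_n]$ with $S\otimes S$, and put
\[
\cI_D=I_D\otimes S+S\otimes I_D.
\]
Multiplication by a polynomial of degree at most $k$ maps $\cI_D$ into $\cI_{D+k}$. Let $E(x,y)\in S\otimes S$ be obtained from $e^m$ by substituting $\ph_x(w(x,y))$ for $s_w$ and $\ph_y(w(x,y))$ for $t_w$. The degree of $E$ is at most some constant $c$.

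\begin{lemma}\label{specialise}
There is a constant $D_1$ such that
\begin{enumerate}
\item $M(x-y)E(x,y)\in\cI_{D_1}$ for every monomial $M$ of degree $m$; and
\item $E(x,x)-1\in I_{D_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{universal}, there is a finite expression
\begin{equation}\label{identity}
e^m(z_\ba-z_\bb)^m=\sum_ir_ig_i,\qquad r_i\in R,
\end{equation}
in which each $g_i$ is $s_\ba-1$, or $t_\bb-1$, or has the form $f(\ad_{w_1}\cdots\ad_{w_l}\varrho)$ with $f\in\{s,t,z\}$, $w_j\in\cW$ and $\varrho$ a relator. We choose this expression once, independently of $A$.

Let $\psi$ be a linear functional on $A$. Define a homomorphism $\theta\colon R\to S\otimes S$ by
\[
s_w\mapsto\ph_x(w(x,y)),\qquad t_w\mapsto\ph_y(w(x,y)),\qquad z_w\mapsto\psi(w(x,y)).
\]
The map $w\mapsto w(x,y)$ extends to a $\theta$-semilinear algebra homomorphism from $U$ to $S\otimes S\otimes A$, under which $s$, $t$ and $z$ correspond to $\ph_x$, $\ph_y$ and $\psi$.

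A relator of $(\ba,s)$ at $u,v$ is sent to a relator of $(x,\ph_x)$ at $u(x,y),v(x,y)$. Expanding these two arguments in the basis, we see that its coordinates are combinations of axis equations in $x$. The degrees of the coefficients are bounded in terms of the words $u$ and $v$. The same holds for $(\bb,t)$, with axis equations in $y$. Applying $\ad_{w_j(x,y)}$, $\ph_x$, $\ph_y$ or $\psi$ forms further combinations, and raises the degrees of the coefficients by amounts which do not depend on $A$ or $\psi$. The same is true of multiplication by $\theta(r_i)$. Thus, although the number of terms grows with $n$, the degrees do not, and \eqref{identity} gives
\[
\psi(x-y)^mE(x,y)\in\cI_{D_1}
\]
for a constant $D_1$. In characteristic zero, the $m$th powers of linear forms span the homogeneous polynomials of degree $m$. This proves (a).

For (b), we use the formula $uv-x=(u-x)v+x(v-x)+(x^2-x)$. By induction, the coordinates of $w(x,x)-x$ lie in $I_k$ for some $k$ depending only on $w$. As $\ph_x(x)-1$ is an axis equation, each of the finitely many arguments $\ph_x(w(x,x))$ of $e^m$ is congruent to $1$ modulo $I_{k'}$ for a constant $k'$. Since $e(1,\ldots,1)=1$, claim (b) follows after increasing $D_1$.
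\end{proof}

It remains to eliminate $y$. We must do this without replacing $I_D$ by the full ideal that it generates, since that would lose control of the degree.

\begin{proof}[Proof of Theorem $\ref{bound}$]
Put
\[
r=c+m-1,\qquad k=2c+m,\qquad D_2=D_1+k,\qquad D=D_2+k.
\]
Let $P\in S_k$ and expand it about $y$, as $P(x)=\sum_\gm P_\gm(y)(x-y)^\gm$. By Lemma \ref{specialise}(a), the terms with $|\gm|\geq m$ lie in $\cI_{D_2}$ after multiplication by $E$. The other terms, multiplied by $E$, have degree at most $r$ in $x$. Therefore
\begin{equation}\label{Taylor}
P(x)E(x,y)\in S_r\otimes S+\cI_{D_2}\qquad\text{for all }P\in S_k.
\end{equation}

Choose a basis $q_1,\ldots,q_l$ of $S_c$ such that $q_{h+1},\ldots,q_l$ is a basis of $S_c\cap I_{D_2}$. Write $E(x,y)=\sum_{i=1}^lp_i(x)q_i(y)$ with $p_i\in S_c$. For each $i\leq h$, there is a linear functional $L_i$ on $S$ which vanishes on $I_{D_2}$ and satisfies $L_i(q_j)=\delta_{ij}$ for all $j$. Applying $\mathrm{id}\otimes L_i$ to \eqref{Taylor}, we obtain
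\begin{equation}\label{column}
Pp_i\in S_r+I_{D_2}\qquad\text{for all }P\in S_k\text{ and }i\leq h.
\end{equation}

On the other hand, Lemma \ref{specialise}(b) and the choice of $q_{h+1},\ldots,q_l$ give
\[
1\in\sum_{i\leq h}p_iq_i+I_{D_2+c}.
\]
Multiply this by a monomial $M$ of degree $r+1$. As $c+r+1=k$, we get $M\in\sum_{i\leq h}(Mq_i)p_i+I_D$, with every $Mq_i$ in $S_k$. Now \eqref{column} shows that $M\in S_r+I_D$.
\end{proof}

\section{Finding all axes}\label{finding}

We now apply the eigenvalue method for polynomial systems (see \cite[Chapter 2]{CLO}). Recall that linear algebra and factorisation of univariate polynomials over a number field take deterministic polynomial time, even when the field is part of the input \cite{La}.

\begin{theorem}\label{algorithm}
Let $\cF$ be a separated fusion law over $K$. The axes of a finite-dimensional $K$-algebra $A$, and the Galois orbits of axes of $\bar K\otimes A$, can be found in deterministic polynomial time.
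\end{theorem}

\begin{proof}
Write down the axis equations. For $D=1,2,\ldots$, test whether $S_{r+1}\subseteq S_r+I_D$ for some $r\leq D$. By Theorem \ref{bound}, this succeeds before $D$ exceeds a constant. So all the linear systems involved have polynomial size. Solving them, we find linear maps $T_1,\ldots,T_n\colon S_r\to S_r$ such that
\[
T_jp-x_jp\in I_D\qquad\text{for all }p\in S_r.
\]
Let $h=\dim S_r$. If $a=\sum c_ju_j$ is an axis, then evaluation at $a$ is a non-zero functional on $S_r$ and vanishes on $I_D$. Hence it is a common eigenvector of the transposed maps $T_j^*$, with eigenvalues $c_1,\ldots,c_n$.

For $j=1,\ldots,n$, list the tuples $(c_1,\ldots,c_j)\in K^j$ such that
\[
\ker(T_1^*-c_1)\cap\cdots\cap\ker(T_j^*-c_j)\neq0.
\]
Common eigenvectors for distinct tuples are linearly independent, whether or not the maps commute. So each list has at most $h$ entries. We obtain it from the previous list by trying all eigenvalues of $T_j$ in $K$. Substituting the entries of the last list into the axis equations, we find all axes of $A$. The same procedure works over any given finite extension of $K$.

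There are at most $h$ axes over $\bar K$. So for some integer $t$ with $0\leq t\leq nh^2$, the linear form $\ell_t(a)=\sum_jt^{j-1}c_j$ is injective on them. For such a $t$, an axis $a$ is defined over $K(\ell_t(a))$, because the Galois group permutes the axes. Moreover, $\ell_t(a)$ is an eigenvalue of $T=\sum_jt^{j-1}T_j$.

Accordingly, for every $t$ in this range and every irreducible factor $f$ over $K$ of the characteristic polynomial of $T$, adjoin a root $\xi$ of $f$. Run the above procedure over $K(\xi)$ and keep the axes with $\ell_t(a)=\xi$. Let $n_t$ be the sum of the degrees of those $f$ for which some axis is kept. Then $n_t$ is at most the number of axes over $\bar K$, with equality exactly when $\ell_t$ is injective on them. A value of $t$ maximising $n_t$ therefore gives one representative of each Galois orbit.
\end{proof}

Theorem \ref{main axes} follows from Proposition \ref{count} and Theorem \ref{algorithm}.

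\section{Small orbits}\label{orbits}

This section does not involve algebras. Here and in the next section, a \emph{step} is a bit operation, or an arithmetic operation or test for zero on rational numbers of any size.

Let $G\leq\Sym(N)$ and let $V$ be a $\Q G$-module of dimension $d$. They are given by at most $N^2$ generators of $G$ and their matrices. Put $\ell=\log(N+d)$.

\begin{proposition}\label{spanning}
A $G$-invariant spanning set of $V$ of size $\exp(O(\ell^3))$ can be found in $\exp(O(\ell^3))$ steps.
\end{proposition}

The proof descends through subgroups in the manner of Clifford theory, as in the algorithms of Luks for soluble matrix groups \cite{Lu1}. We use the following tasks for subgroups of $\Sym(N)$, all of which take deterministic polynomial time \cite{Lu2,Se}:
\begin{itemize}
\item reducing a generating set to at most $N^2$ elements;
\item expressing an element by a straight-line program in the generators, which allows us to compute its matrix on $V$;
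\item finding point stabilisers, block systems and a chief series;
\item finding a composition series, together with a faithful permutation representation of degree at most $N$ for each factor.
\end{itemize}

\begin{lemma}\label{small class}
Let $M/M_0$ be a non-abelian chief factor of $H\leq\Sym(N)$. We can find in polynomial time an element $g\in M\setminus M_0$ such that $gM_0$ has at most $N^{O(\log N)}$ conjugates under $H$.
\end{lemma}

\begin{proof}
In a composition series of $M$, let $M_1$ be the smallest term not contained in $M_0$. The next term is $M_1\cap M_0$. So the corresponding composition factor is $T=M_1M_0/M_0$, a simple subnormal subgroup of $M/M_0$, and hence one of its simple direct factors. There are at most $\log_2N!\leq N^2$ such factors. It therefore suffices to find a non-identity element of $T$ with at most $N^{O(\log N)}$ images under $\Aut(T)$.

Passing to an orbit and then to blocks, we obtain a primitive action of $T$ of degree at most $N$. Start with $Y=T$. As long as some point $\delta$ has $1\neq Y_\delta\neq Y$, replace $Y$ by $Y_\delta$. At the end, $Y$ is a non-trivial pointwise stabiliser with a regular orbit, so $|Y|\leq N$. Take $g$ to represent any non-identity element of $Y$.

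By Mar\'oti's theorem \cite[Theorem 1.1]{Ma}, applied to the simple primitive group $T$, one of the following holds: $|T|\leq N^{1+\log_2N}$; or $T$ is a Mathieu group; or $T=\Alt(t)$, $t\leq N$, acting on the subsets of a fixed size. Only the last case, with $t>6$, needs an argument. Here $Y$ is the intersection of $\Alt(t)$ with a Young subgroup. If this Young subgroup moves $s$ points, then its order is at least $2^{s/2}$, and so $s\leq2\log_2N+2$. Thus every element of $Y$ has at most $t^s\leq N^{2\log_2N+2}$ conjugates in $\Sym(t)=\Aut(T)$.
\end{proof}

A linear group is \emph{fixed-point-free} if none of its non-identity elements fixes a non-zero vector. A fixed-point-free cyclic group of order $z$ on a non-zero rational space of dimension at most $d$ has $z\leq2d^2$. Indeed, the minimal polynomial of a generator is the $z$th cyclotomic polynomial, whose degree is at least $\sqrt{z/2}$.

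\begin{definition}
A \emph{configuration} is a triple $(H,W,Z)$, where $H\leq G$, the subspace $W\leq V$ is non-zero and $H$-invariant, and $Z\leq\GL(W)$ is a finite fixed-point-free cyclic group commuting with $H$. We write $\bar H$ for the image of $H$ in $\GL(W)$, and similarly for its elements and subgroups. The configuration is \emph{terminal} if $\bar H\leq Z$.
\end{definition}

\begin{lemma}\label{abelian}
Given a non-terminal configuration, we can find in polynomially many steps a finite abelian group $B$ with $Z<B\leq\bar HZ$ which has at most $\exp(O(\ell^2))$ conjugates under $H$.
\end{lemma}

\begin{proof}
In a chief series of $H$, let $M$ be the smallest term with $\bar M\not\leq Z$, and let $M_0$ be the term below it. The preimage of $Z$ in $M$ is normal in $H$, so it equals $M_0$. Hence, for $P=\bar MZ$, we have $P/Z\cong M/M_0$, compatibly with the action of $H$.

If $P$ is abelian, take $B=P$. If $P/Z$ is non-abelian, take $B=\la\bar g\ra Z$ with $g$ from Lemma \ref{small class}.

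Suppose, finally, that $P/Z$ is abelian and $P$ is not. The centre of $P$ is $H$-invariant, so it equals $Z$. Let $W_\chi$ be a complex eigenspace of $Z$ on $W$. It is $P$-invariant, and the character $\chi$ of $Z$ is faithful. Every $p\in P\setminus Z$ is conjugate in $P$ to $pz$ for some $1\neq z\in Z$, and so it has trace zero on $W_\chi$. Thus representatives $p_i$ of the cosets of $Z$ satisfy $\tr(p_ip_j^{-1})=\delta_{ij}\dim W_\chi$ on $W_\chi$. They are therefore linearly independent, and $|P/Z|\leq d^2$. So we can take $B=\la\bar g\ra Z$ for any $g\in M\setminus M_0$.
\end{proof}

\begin{lemma}\label{descent}
Given a non-terminal configuration $(H,W,Z)$, we can find in $\exp(O(\ell^2))$ steps a configuration $(H',W',Z')$ such that $H'\leq H$ has index at most $\exp(O(\ell^2))$ and
\[
\frac{\dim W'}{|Z'|}\leq\frac12\cdot\frac{\dim W}{|Z|}.
\]
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{abelian}. On each isotypic component of the $\Q B$-module $W$, the group $B$ induces a fixed-point-free cyclic group, and distinct components have distinct kernels.

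These components can be computed as follows. The group $B$ is generated by $Z$ and the images of polynomially many permutations of prime power order, and such an order is at most $N$. Adjoin these generators one at a time. On an isotypic component for the group generated so far, the enlarged group induces a group of order at most $2d^2N$. List its elements $b$, and successively split the component into $\ker(b-1)\oplus\operatorname{im}(b-1)$.

Let $W'$ be an isotypic component of least dimension, and let $Z'=\la z'\ra$ be the group induced on it by $B$. Since $Z$ is fixed-point-free, it embeds in $Z'$. If $W'\neq W$, then $\dim W'\leq\frac12\dim W$. If $W'=W$, then $Z'=B$ and $|Z'|\geq2|Z|$. In either case, the stated inequality holds.

Let $H'$ be the stabiliser in $H$ of the pair $(W',z')$. Then $(H',W',Z')$ is a configuration. Every image of this pair under $H$ consists of an isotypic component for a conjugate of $B$ and a generator of the group induced on it. So the orbit has length at most $\exp(O(\ell^2))\cdot d\cdot2d^2$. We enumerate it and obtain $H'$ from Schreier generators.
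\end{proof}

\begin{proof}[Proof of Proposition $\ref{spanning}$]
We may assume that $V\neq0$. Start from $(G,V,1)$ and apply Lemma \ref{descent} repeatedly. The ratio $\dim W/|Z|$ always lies between $1/(2d^2)$ and $d$. So after $O(\ell)$ rounds we reach a terminal configuration $(H,W,Z)$, with $[G:H]\leq\exp(O(\ell^3))$. A non-zero vector of $W$ has at most $|Z|\leq2d^2$ images under $H$, and hence at most $\exp(O(\ell^3))$ images under $G$. Enumerate this orbit.

The orbit spans a submodule. By Maschke's theorem, we can find a $G$-equivariant projection onto it by solving linear equations. Repeat the construction in the kernel of this projection. After at most $d$ repetitions, the union of the orbits spans $V$.
\end{proof}

Babai's theorem on string isomorphism is as follows (\cite[Theorem 1.1.1]{Ba}; see also \cite{He}). Given $G\leq\Sym(\Omega)$ and two colourings of $\Omega$, the set of elements of $G$ carrying the first colouring to the second can be found in time quasi-polynomial in $|\Omega|$. This set is empty or a coset, which is returned as a representative and generators of a subgroup.

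\begin{corollary}\label{transporter}
Given subspaces $R,R'\leq V$, the set $\{g\in G:R^g=R'\}$ can be found in $\exp(\ell^{O(1)})$ steps.
\end{corollary}

\begin{proof}
Let $\Phi$ be the spanning set from Proposition \ref{spanning}. The natural map $\Q^\Phi\to V$ is surjective and $G$-equivariant. Let $P$ and $P'$ be the matrices of the orthogonal projections of $\Q^\Phi$ onto the preimages of $R$ and $R'$, with respect to the standard inner product. Since $G$ preserves this inner product, $R^g=R'$ if and only if $g$ carries $P$ to $P'$, regarded as colourings of $\Phi\times\Phi$. Apply Babai's theorem to the disjoint union of $\{1,\ldots,N\}$ and $\Phi\times\Phi$, giving the first part a single new colour.
\end{proof}

Orthogonal projections were used in the same way for code equivalence in \cite{BOS}.

\section{Automorphisms and isomorphisms}\label{isomorphisms}

The following result does not require the generators to be axes.

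\begin{theorem}\label{generators}
Let $A$ and $A'$ be $n$-dimensional algebras over $K$, with given generating sets $X$ and $X'$ of size $N$. The set of bijections $X\to X'$ which extend to isomorphisms $A\to A'$ can be found in a number of steps quasi-polynomial in $n+N$.
\end{theorem}

\begin{proof}
Give a single letter depth $1$, and give a product of two words depth one more than the larger of their depths. Let $V_k\leq A$ be the span of the words in $X$ of depth at most $k$, so that $V_{k+1}=V_k+V_kV_k$. This chain increases strictly until it reaches $A$, and so $V_n=A$. Put
\[
E_0=K^X,\qquad E_k=V_k\oplus(V_k\otimes V_k)\quad(k\geq1),
\]
and let $R_k$ be the kernel of the natural surjection $E_k\to V_{k+1}$. Define $V'_k$, $E'_k$ and $R'_k$ in the same way for $A'$.

Let $P_0$ be the set of all bijections $X\to X'$. For $k\geq1$, let $P_k$ consist of the bijections $\sg$ for which some linear bijection $V_k\to V'_k$ sends each word of depth at most $k$ to the corresponding word in $X^\sg$. Then $P_{n+1}$ is the set that we want. Every $\sg\in P_k$ induces a linear bijection $E_k\to E'_k$, and $\sg\in P_{k+1}$ if and only if this map sends $R_k$ onto $R'_k$.

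Let $H_k\leq\Sym(X)$ be the set $P_k$ for the case $(A',X')=(A,X)$. It is a group, it acts linearly on $E_k$, and $P_k$ is either empty or a coset $H_k\sg_k$. Suppose that we know generators of $H_k$ and an element $\sg_k\in P_k$, together with the linear maps that they induce. Then
\[
P_{k+1}=\big\{h\in H_k:R_k^h=(R'_k)^{\sg_k^{-1}}\big\}\,\sg_k.
\]
Regard $E_k$ as a $\Q H_k$-module, of dimension at most $[K:\Q]\max(N,n+n^2)$. Corollary \ref{transporter} now gives $P_{k+1}$. If it is empty, we stop. Otherwise we obtain generators of $H_{k+1}$ and an element $\sg_{k+1}$. Their action on $V_{k+1}\cong E_k/R_k$, and hence on $E_{k+1}$, is found by linear algebra. There are $n+1$ rounds in all.
\end{proof}

A word of depth $n$ may have exponential length, so the numbers in this computation need not have polynomial size. We deal with this by the standard device of Sch\"onhage \cite{Sch}. Store each rational number as an unreduced pair of integers. During $T$ steps on an input of $b$ bits, these integers have at most $b\cdot2^{O(T)}$ bits, and hence at most that many prime divisors. If we compute modulo a random prime with $O(T+\log b)$ bits, then all tests for zero have the correct outcome, except with probability at most $2^{-T}$. The output consists of permutations, so it is then correct. Thus $T$ steps can be simulated by a Monte Carlo algorithm in time polynomial in $T$ and $b$.

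\begin{corollary}\label{iso}
Theorem $\ref{main iso}$ holds for the axial algebras of any separated fusion law over $K$.
\end{corollary}

\begin{proof}
Use Theorem \ref{algorithm} to find the sets $X$ and $X'$ of all axes of $A$ and $A'$. They have polynomial size and generate the two algebras, and every isomorphism maps $X$ onto $X'$. We may assume that $\dim A=\dim A'$ and $|X|=|X'|$. Now Theorem \ref{generators} finds all isomorphisms. Taking $A'=A$, it finds $\Aut(A)$.

Suppose that $A$ is generated by $k$ axes, with $k$ fixed. We find a generating $k$-tuple by trying all of them and computing the spaces $V_j$. An isomorphism is determined by the image of this tuple, for which there are at most $|X'|^k$ choices. Each choice is tested in polynomially many steps, by comparing the kernels $R_j$ and $R'_j$ for the two tuples as above.
\end{proof}

Together with Proposition \ref{count}, this proves Theorem \ref{main iso}. Theorem \ref{main types} follows from Propositions \ref{count}, \ref{separated} and \ref{many}, Theorem \ref{algorithm} and Corollary \ref{iso}.

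Note that Theorem \ref{algorithm} also tells us whether all axes of $\bar K\otimes A$ are defined over $K$. If they are, then $\Aut(A)$ is the full automorphism group over $\bar K$.

For $m$-closed algebras, we need neither randomness nor Section \ref{orbits}.

\begin{proposition}\label{closed}
For a fixed $m$ and a separated fusion law over $\Q$, isomorphism of $m$-closed axial algebras over $\Q$ reduces in deterministic polynomial time to graph isomorphism.
\end{proposition}

\begin{proof}
Find the set $X$ of all axes of $A$. Let $\Omega$ be the set of formal bracketed words of length at most $2m$ in $X$, and let $R$ be the kernel of the evaluation map $\Q^\Omega\to A$. Do the same for $A'$. Since words of length at most $m$ span each algebra, a bijection $X\to X'$ extends to an isomorphism if and only if the induced bijection $\Omega\to\Omega'$ carries $R$ to $R'$.

Colour each ordered pair $(u,v)\in\Omega\times\Omega$ by the $(u,v)$-entry of the orthogonal projection onto $R$, together with the information whether $u$ is the left factor of $v$ and whether it is the right factor. The colour-preserving bijections $\Omega\to\Omega'$ are exactly those just described. All the data have polynomial size, and isomorphism of such coloured directed graphs reduces to graph isomorphism.
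\end{proof}

\section{Algebras from graphs}\label{graphs}

It remains to prove the lower bound. The algebras below are modelled on the weight-$2$ components of the lattice vertex operator algebras $V_L^+$ (see \cite{DLMN}), and they are related to the $4\A$ algebras of Whybrow \cite{Wh}. We verify their properties directly. A different construction of axial algebras from graphs, for other fusion laws, is due to Cuypers \cite{Cu}.

Let $\Gamma$ be a connected line graph on the vertices $1,\ldots,k$, where $k\geq2$. Let $H$ be the rational space with basis $u_1,\ldots,u_k$ and the symmetric bilinear form given by
\[
(u_i,u_j)=\begin{cases}1&\text{if }i=j,\\ \frac14&\text{if }i\text{ and }j\text{ are adjacent},\\ 0&\text{otherwise}.\end{cases}
\]
The eigenvalues of a line graph are at least $-2$, so this form is positive definite. Let $J$ be the Jordan algebra of self-adjoint operators on $H$, with product $x\circ y=\frac12(xy+yx)$. It has a basis consisting of the operators
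\[
p_{ij}=p_{ji}\colon u\mapsto\tfrac12\big((u,u_i)u_j+(u,u_j)u_i\big),
\]
and $p_i=p_{ii}$ is the orthogonal projection onto $\la u_i\ra$. Define $A(\Gamma)=J\oplus\la v_1,\ldots,v_k\ra$, with product extending that of $J$ by
\[
xv_i=(xu_i,u_i)v_i\quad(x\in J),\qquad v_iv_j=\delta_{ij}p_i.
\]
The identity of $J$ is an identity of $A(\Gamma)$. Define a form on $A(\Gamma)$ by
\[
(x,y)=2\tr(xy),\qquad(x,v_i)=0,\qquad(v_i,v_j)=2\delta_{ij}.
\]
It is positive definite, and it is a Frobenius form because $(xu_i,u_i)=\tr(xp_i)$. Finally, let $a_i^\pm=\frac12(p_i\pm v_i)$. These are idempotents with $(a_i^\pm,a_i^\pm)=1$ and $a_i^+a_i^-=0$. Two of them with distinct subscripts $i$ and $j$ have inner product $\frac1{32}$ if $i$ and $j$ are adjacent, and $0$ otherwise.

\begin{lemma}\label{graph axes}
The $a_i^\pm$ are axes of Monster type $(\frac14,\frac1{32})$.
\end{lemma}

\begin{proof}
Changing the sign of any $v_j$ is an automorphism, so it suffices to consider $a=a_i^+$. Let $J=\la p_i\ra\oplus J_0\oplus J_{1/2}$ be the Peirce decomposition for $p_i$. The elements of $J_0\oplus J_{1/2}$ annihilate $v_i$, and $av_j=\frac12(u_i,u_j)^2v_j$ for $j\neq i$. Hence $A=A(\Gamma)$ is the sum of the eigenspaces
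\begin{align*}
A_1(a)&=\la a\ra,& A_0(a)&=\la a_i^-\ra\oplus J_0\oplus\la v_j:(u_i,u_j)=0\ra,\\
A_{1/4}(a)&=J_{1/2},& A_{1/32}(a)&=\la v_j:(u_i,u_j)=\tfrac14\ra.
\end{align*}
The map negating $A_{1/32}(a)$ and fixing the other eigenspaces is an automorphism. This gives all fusion rules involving $\frac1{32}$.

If $(u_i,u_j)=0$, then $v_j^2=p_j\in J_0$, $a_i^-v_j=0$ and $J_{1/2}v_j=0$. Also, $a_i^-$ annihilates $J_0$ and acts on $J_{1/2}$ as the scalar $\frac14$. The remaining fusion rules now follow from the Peirce rules
\[
J_0\circ J_0\subseteq J_0,\qquad J_0\circ J_{1/2}\subseteq J_{1/2},\qquad J_{1/2}\circ J_{1/2}\subseteq\la p_i\ra\oplus J_0,
\]
since $p_i=a+a_i^-$.
\end{proof}

\begin{lemma}\label{graph simple}
The algebra $A(\Gamma)$ is simple and is generated by the $a_i^\pm$. If $\Gamma$ has diameter $\delta$, then $A(\Gamma)$ is $(\delta+1)$-closed.
\end{lemma}

\begin{proof}
The axes span all $p_i$ and $v_i$, and
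\[
p_{ij}\circ p_l=\tfrac12\big((u_j,u_l)p_{il}+(u_i,u_l)p_{jl}\big).
\]
If $i$ and $l$ are adjacent, this gives $p_i\circ p_l=\frac14p_{il}$. If they are at distance $t\geq2$, choose a neighbour $j$ of $l$ at distance $t-1$ from $i$; then $p_{ij}\circ p_l=\frac18p_{il}$. By induction, $p_{il}$ is a combination of products of at most $t+1$ axes.

Let $I$ be a non-zero ideal. Then $I^\perp$ is a proper ideal, so it misses some $a=a_i^\pm$. Thus $\ph_a(I)\neq0$, and applying $\pi_1(\ad_a)$ shows that $a\in I$. In the same way, $I$ contains every axis not orthogonal to $a$. Since $\Gamma$ is connected and $k\geq2$, it contains all $a_j^\pm$, and so $I=A(\Gamma)$.
\end{proof}

\begin{lemma}\label{shortest}
Every non-zero idempotent $b\in A(\Gamma)$ has $(b,b)\geq1$, with equality only for the $a_i^\pm$.
\end{lemma}

\begin{proof}
Write $b=x+\sum_jc_jv_j$ with $x\in J$. The equation $b^2=b$ says that
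\[
x-x^2=\sum_jc_j^2p_j\qquad\text{and}\qquad 2c_j(xu_j,u_j)=c_j\quad\text{for all }j.
\]
The first equation shows that $x$ is positive semidefinite. Taking its trace gives $(b,b)=2\tr x$. If all $c_j$ vanish, then $x$ is a non-zero projection and $(b,b)\geq2$. If $c_j\neq0$, then $\tr x\geq(xu_j,u_j)=\frac12$, with equality only if $x=\frac12p_j$. In that case $\sum_lc_l^2p_l=\frac14p_j$, and so $b=a_j^\pm$.
\end{proof}

\begin{proposition}\label{graph iso}
We have $A(\Gamma)\cong A(\Gamma')$ if and only if $\Gamma\cong\Gamma'$.
\end{proposition}

\begin{proof}
Isomorphic graphs clearly give isomorphic algebras. For the converse, note that the Frobenius form on $A(\Gamma)$ is unique up to a scalar. Indeed, given a second Frobenius form, subtract a multiple of the first so that $a_1^+$ has length zero. Then $a_1^+$ lies in the radical of the difference, which is therefore zero by simplicity.

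So an isomorphism multiplies the form by a positive scalar. By Lemma \ref{shortest}, it maps the set of all $a_i^\pm$ onto the corresponding set for $\Gamma'$, and it preserves orthogonality. The non-orthogonality graph on this set is obtained from $\Gamma$ by replacing each vertex with two non-adjacent copies. We recover $\Gamma$ from it by grouping together the vertices with the same neighbours and deleting half of each group.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main GI}$]
Let $\Delta$ be a graph, which we may assume to have at least four vertices. Add a new vertex adjacent to all others, and let $\Gamma$ be the line graph of the result. The enlarged graph determines $\Delta$ up to isomorphism. It is connected and has at least five vertices, so by Whitney's theorem \cite{W} it is in turn determined by $\Gamma$. Every edge contains the new vertex or meets an edge which does, and so $\Gamma$ has diameter at most $3$.

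By Lemmas \ref{graph axes} and \ref{graph simple}, $A(\Gamma)$ is a simple $4$-closed algebra of Monster type $(\frac14,\frac1{32})$. It is unital and has a positive definite Frobenius form. Its dimension is $k(k+3)/2$, and its structure constants can be written down in polynomial time. By Proposition \ref{graph iso}, the map $\Delta\mapsto A(\Gamma)$ is the required reduction. The reverse reduction for $m$-closed algebras is Proposition \ref{closed}.
\end{proof}

We finish with two questions. The first decides whether the algorithm of Section \ref{finding} can be made practical.

\begin{question}
What are the smallest values of $r$ and $D$ in Theorem \ref{bound} for $\cM(\frac14,\frac1{32})$?
\end{question}

\begin{question}
Does isomorphism of algebras of Monster type $(\frac14,\frac1{32})$ over $\Q$ reduce to graph isomorphism in polynomial time, without the assumption that they are $m$-closed?
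\end{question}

\end{document}
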